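\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Fair Combinatorial Auctions: A Correction and a Short Proof of the First-Price Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fair combinatorial auction uses bids on single orders to screen bids on batches of orders. The main result of Canidio and Henneke states that its first-price version has an essentially unique equilibrium, which has three regimes and guarantees each trader a floor. That statement cannot be proved as printed: whenever batching is productive, the stated strategies admit a profitable deviation. We prove a corrected version. Every equilibrium that meets the floors has the three regimes, by one outcome-by-outcome comparison with a fixed bid. Such an equilibrium exists if and only if the type distributions satisfy an explicit inequality. Under that inequality, the outcome is unique among equilibria in which solvers load their batched bids on their weaker order first. Without a restriction of this kind, uniqueness fails too.
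\end{abstract}

\section{Introduction}

Many blockchain traders delegate execution to intermediaries, known as solvers, who compete for orders in an auction. A solver that handles several orders can execute them more cheaply, but auctioning the orders as a bundle may leave one trader with poor terms. The fair combinatorial auction of \citet{CH}, henceforth CH, addresses this problem. It collects bids both on single orders and on the batch, and discards any batched bid that treats a trader worse than the single-order bids do.

The main result of CH, their Proposition~2, concerns the first-price version with two orders and two specialized solvers. Call a trader's \emph{floor} the most that the solver weaker at its order can deliver when executing both orders. The proposition asserts that the equilibrium is unique up to payoff-irrelevant bids and has three regimes:
\begin{itemize}
\item \textbf{Specialization.} Each solver can meet the floor on its stronger order without batching. Each wins that order and pays the floor.
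\item \textbf{Competitive batching.} Neither solver can. They compete for the batch in a first-price auction, and the traders receive at least their floors.
\item \textbf{Uncompetitive batching.} Exactly one solver can. It wins the batch and pays both floors.
\end{itemize}

This paper derives the regimes by a simpler argument. A productive solver has a \emph{safe bid} that pays exactly the floors and wins every order that the rival's bid leaves open. If traders receive their floors in equilibrium, no equilibrium outcome pays this solver more than the safe bid would. Since the solver cannot do worse on average, it must do exactly as well in almost every outcome, and this pins down its bid. The argument needs no best-response functions, no case analysis of expected payoffs, and no results on the batch auction.

We do not prove the proposition as printed, because it is false. A solver that has disqualified the rival's batch can profit by offering less on its weaker order. Changing the payoff-irrelevant bids removes this deviation exactly when inequality~\eqref{eq:C} below holds. Otherwise no equilibrium meets the floors. Even under~\eqref{eq:C}, there can be other equilibria that miss a floor. We exclude them by a restriction on how a batched bid is split between the traders, which the strategies of CH satisfy. This last step is the longest part of our proof. The same arguments prove the proposition of CH for all distributions in the reduced game that their best-response analysis considers (Section~\ref{sec:reduced}).

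Section~\ref{sec:model} sets out the model and Section~\ref{sec:examples} gives the deviation. Section~\ref{sec:eq} establishes the corrected result, and Section~\ref{sec:disc} examines its scope. Proofs not given in the text are in the Appendix.

\subsection{Relevant literature}

The model, the regimes, the bid that we call safe, and the change of variables leading to a first-price auction are all due to CH. Our restriction on batched bids comes from the exchange argument in their Lemma~3. We use none of their results, and we know of no other proof or correction of their proposition. Among related papers, \citet{chitra} study solver entry, and \citet{zhang} studies solver rewards on CoW Protocol, which adopted the mechanism in 2025. \citet{maniyar} uses the same name for a different problem, the division of surplus within the core.

Our tools come from the theory of asymmetric first-price auctions. \citet{MR00} observe that a sufficiently strong bidder bids the weak bidder's highest value, and~\eqref{eq:C} is the corresponding condition here. Examining the lowest equilibrium bid is also a standard device. CH take existence and uniqueness in the ordinary first-price auction for granted. For existence we cite \citet{JS}, the only outside result we use. The uniqueness theorems of \citet{MR03} and \citet{lebrun} assume an atom or log-concavity at the bottom of the support. We therefore include a two-bidder proof, which adapts Lebrun's idea of sliding one equilibrium against another.

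\section{The model}\label{sec:model}

We restate the model of CH in symmetric notation, measuring both assets at their notional prices. Throughout, $\{i,j\}=\{1,2\}$.\footnote{In the notation of CH, $(\theta_1,a_1)=(\beta,\underline\beta)$ and $(\theta_2,a_2)=p_{DB}(\delta,\underline\delta)$. The bid $(q_i,r_i,x_i,y_i)$ is $(q_1(B),p_{DB}q_1(D),Q_1(B),p_{DB}Q_1(D))$ for solver~1 and $(p_{DB}q_2(D),q_2(B),p_{DB}Q_2(D),Q_2(B))$ for solver~2. We read their distributional assumption as including full support. Their displayed payoff for solver~2 when it wins both orders has a sign misprint, and we use the sign in their analysis.}

\paragraph{Execution frontier.}
Solver $i$ privately observes its type $\theta_i$. Types are independent, with distribution functions $F_i$ that are continuous and strictly increasing on their supports $[a_i,\overline\theta_i]$, where $a_i>0$. Solver $i$ produces $\theta_i$ from order $i$ alone and $a_j$ from order $j$ alone. Executing both orders multiplies both amounts by $g>1$. (Section~\ref{sec:g1} treats $g=1$.) Define
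\[
m_i=ga_i,\qquad M=m_1+m_2,\qquad v_i=g\theta_i-m_i .
\]
Thus $m_i$ is trader $i$'s floor, and $v_i$ is the profit from winning both orders at the floors. As in CH, $m_i<\overline\theta_i$. A type is \emph{high} if $\theta_i\ge m_i$ and \emph{low} otherwise.

\paragraph{Feasibility constraint.}
Solver $i$ submits individual bids $q_i$ on order $i$ and $r_i$ on order $j$. It also submits a batch offering $x_i$ on order $i$ and $y_i$ on order $j$, with \emph{total} $S_i=x_i+y_i$. Bids are nonnegative and obey the caps of CH:
\[
q_i\le\theta_i,\qquad r_i\le a_j,\qquad x_i\le g\theta_i,\qquad y_i\le m_j .
\]

\paragraph{Mechanism.}
A batch is \emph{fair} if, on each order, it offers at least the highest individual bid, and strictly more unless its author made such a highest bid. The fair batch with the largest total wins, with ties broken in any way. If neither batch is fair, each order $i$ goes to its highest individual bidder, with ties going to solver $i$. Winners pay their bids.

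\paragraph{Payoffs.}
A solver earns what it produces minus what it pays. Equilibrium means Bayesian Nash equilibrium, possibly in mixed strategies. Statements about equilibrium bids and outcomes hold almost surely.

\paragraph{Blocking.}
A bid of solver $i$ \emph{blocks} if $q_i\ge m_i$, which only high types can afford. Three facts follow from the rules.
\begin{itemize}
\item[(F1)] A blocking bid makes the rival's batch unfair and wins order $i$ for sure.
\item[(F2)] If $x_i\ge q_i\ge a_i$ and $y_i=m_j$, the batch is fair against every non-blocking bid.
\item[(F3)] If $\theta_i>a_i$ and $a_i\le q_i<m_i$, the batch $(m_i+v_i/2,\,m_j)$ earns a positive expected profit against non-blocking rivals. Indeed, $S_j\le M+v_j$, so it beats all low rivals with $v_j<v_i/2$.
\end{itemize}
The \emph{safe bid} is $q_i=x_i=m_i$, $y_i=m_j$, with any $r_i$. By (F1) and (F2), it earns $\theta_i-m_i$ against a blocking bid and $v_i$ against any other bid.

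\section{Examples: Shading the weaker order}\label{sec:examples}

Suppose a high type keeps $q_i=x_i=m_i$ but offers $y\in(a_j,m_j]$ on order $j$. It still blocks, and its own batch is fair exactly when $q_j<y$. Its expected payoff is
\begin{equation}\label{eq:shade}
\theta_i-m_i+\bigl[(g-1)\theta_i+m_j-y\bigr]\,\pr\{q_j<y\}.
\end{equation}

\subsection{The stated strategies are not an equilibrium}

In Proposition~2 of CH, high types submit the safe bid and low types bid $q_j=a_j$. The probability in~\eqref{eq:shade} then equals $F_j(m_j)>0$ for every $y\in(a_j,m_j]$. Hence every high type gains by lowering $y$ below $m_j$.

The error lies in their Lemma~3, which argues that a solver with $y_i<m_j$ should raise $y_i$ and lower $x_i$ by the same amount. When $x_i=q_i$, this exchange makes the batch unfair relative to the solver's own individual bid.

\subsection{Changing the low types' bids need not help}\label{sec:gain}

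Suppose the rival's high types block, while its low types bid arbitrarily. Feasibility gives $\pr\{q_j<y\}\ge F_j(y)$. By~\eqref{eq:shade}, the gain from offering $y$ instead of $m_j$ is at least
\begin{equation}\label{eq:gain}
(m_j-y)F_j(y)-(g-1)\theta_i\bigl[F_j(m_j)-F_j(y)\bigr],
\end{equation}
with equality if low types bid $q_j=\theta_j$. For example, let $g=2$, with $\theta_1$ uniform on $[1,3]$ and $\theta_2$ uniform on $[4,12]$. By offering $7.5$ instead of $m_2=8$, every high type of solver~1 gains at least $(3.5-\theta_1)/16>0$.

Expression~\eqref{eq:gain} is largest at $\theta_i=m_i$. It is therefore nonpositive for all high types exactly when
\begin{equation}\label{eq:C}
(m_j-y)F_j(y)\le(g-1)m_i\bigl[F_j(m_j)-F_j(y)\bigr]
\quad\text{for all } y\in[a_j,m_j],\ i=1,2. \tag{C}
\end{equation}
For uniform distributions, \eqref{eq:C} reduces to $1/g\le a_1/a_2\le g$, so the two orders must be of similar value.

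\section{Equilibrium of the fair combinatorial auction}\label{sec:eq}

Let $\mathcal A$ be the ordinary first-price auction in which bidder $i$ has value $v_i$, distributed conditionally on $\theta_i$ being low, and bids $b_i\in[0,v_i]$. Adding $m_2$ to all values and bids gives the auction in the statement of CH.

\begin{lemma}\label{lem:fpa}
The auction $\mathcal A$ has a unique equilibrium $(b_1^*,b_2^*)$. It is pure, has atomless bid distributions, and does not depend on tie-breaking.
\end{lemma}

\begin{defn}
A strategy profile is \emph{protective} if each trader $i$ receives at least $m_i$ almost surely. It is \emph{standard} if high types submit the safe bid and low types submit the batch $(x_i,y_i)=(m_i+b_i^*(v_i),\,m_j)$.
\end{defn}

The standard profiles are those of CH, up to individual bids that are never executed. The next lemma is the core of the proof.

\begin{lemma}\label{lem:form}
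Every protective equilibrium is standard.
\end{lemma}

\begin{proof}
Consider a type $\theta_i>m_i$. It pays at least the floor on each order it wins. Against a blocking bid it cannot win order $j$, so it earns at most $\theta_i-m_i$. Against any other bid it earns at most $v_i$, with equality only if it wins both orders at the floors. The safe bid attains both bounds, so the equilibrium bid attains them almost surely.

When two high types meet, both therefore earn a profit, so neither wins both orders. Hence both block, and each pays $q_i=m_i$. When a high type meets a low type, it wins both orders at the floors. It does so through its batch, because $r_i<m_j$. Thus high types submit the safe bid.

A low type wins with positive probability by (F3). Its individual bids are below the floors, so it wins through its batch. That batch must then be $(m_i+b_i,m_j)$ for some $b_i\in[0,v_i]$. Every batch of this form loses to high rivals and is fair against low rivals. Its expected payoff is thus $F_j(m_j)$ times the payoff of $b_i$ in $\mathcal A$, so $(b_1,b_2)$ is the equilibrium of $\mathcal A$.
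\end{proof}

For existence, low types should bid as much as they can on their own order. Doing so costs them nothing and discourages shading.

\begin{lemma}\label{lem:exist}
If \eqref{eq:C} fails, no standard profile is an equilibrium. If \eqref{eq:C} holds, the standard profile with $r_i=0$ for all types and $q_i=\theta_i$ for low types is an equilibrium.
\end{lemma}

It remains to derive the floors from equilibrium play. We do so for bids in which the exchange of CH has been carried as far as the solver's own individual bid allows.

\begin{defn}
A bid is \emph{tight} if $q_i\ge a_i$ and $y_i=\min\{m_j,\,S_i-q_i\}$. Equivalently, $a_i\le q_i\le x_i$, and $x_i=q_i$ unless $y_i=m_j$. An equilibrium is tight if the bids it uses are tight. Deviations remain unrestricted.
\end{defn}

\begin{lemma}\label{lem:tight}
If \eqref{eq:C} holds, every tight equilibrium is protective.
\end{lemma}

Intuitively, competition between non-blocking solvers pushes their totals up to $M$, while \eqref{eq:C} keeps blocking solvers from shading. We can now state the corrected result.

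\begin{proposition}\label{prop:main}
Consider the fair combinatorial auction with first-price individual auctions and $g>1$.
\begin{enumerate}
\item[(i)] Protective equilibria coincide up to individual bids that are never executed, and have the following outcome.
\begin{itemize}
\item \textbf{Competitive batching.} If both types are low, the solver $i$ with the larger $b_i^*(v_i)$ wins both orders. It pays $m_i+b_i^*(v_i)$ on order $i$ and $m_j$ on order $j$.
\item \textbf{Specialization.} If both types are high, each solver $i$ wins order $i$ and pays $m_i$.
\item \textbf{Uncompetitive batching.} If exactly one type is high, that solver wins both orders and pays $m_1$ and $m_2$.
\end{itemize}
\item[(ii)] A protective equilibrium exists if and only if \eqref{eq:C} holds.
\item[(iii)] Under \eqref{eq:C}, a tight equilibrium exists, and every tight equilibrium is as in~(i).
\end{enumerate}
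\end{proposition}

\begin{proof}
In a standard profile, a batch is fair exactly when the rival is low. This gives the listed outcome, which is protective. Part (i) follows from Lemma~\ref{lem:form}, and (ii) from Lemmas~\ref{lem:form} and~\ref{lem:exist}. The equilibrium of Lemma~\ref{lem:exist} is tight, so (iii) follows from Lemma~\ref{lem:tight}.
\end{proof}

\section{Discussion and extensions}\label{sec:disc}

\subsection{Uniqueness fails without tightness}

Let $g=2$ and let both types be uniform on $[1,3]$, so that \eqref{eq:C} holds and both floors equal $2$. In the equilibrium of Lemma~\ref{lem:exist}, a low type $\theta$ submits the batch $(\theta+1,2)$ and earns $(\theta-1)^2/2$, and a high type earns at least $1$. Modify this profile by letting the types $\theta_1\le1.1$ submit $(2\theta_1,3-\theta_1)$, which has the same total. They still beat exactly the types $\theta_2<\theta_1$, so solver~1 still plays a best response.

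The modification can affect a bid of solver~2 only if $1.9\le q_2<2$. Such a bid requires $\theta_2\ge1.9$, and these types earned at least $0.405$ before. If the bid wins against some unmodified type, as the prescribed bids do, then it beats all modified types both before and after the change, so its payoff is unchanged. Otherwise it earns at most $0.05\times8=0.4$, because modified types have probability $0.05$ and no payoff exceeds $8$.

The new profile is therefore an equilibrium. In it, trader~2 receives $3-\theta_1<2$ with positive probability.

\subsection{The reduced game}\label{sec:reduced}

After their Lemma~3, CH compute best responses with $y_i=m_j$ held fixed. Suppose this is made a rule, so that only bids with $y_i=m_j$ and $a_i\le q_i\le x_i$ are allowed. Their proposition then holds as stated, for all distributions.

To see this, note that all allowed bids are tight. Step~1 in the proof of Lemma~\ref{lem:tight} uses only allowed deviations and does not use~\eqref{eq:C}. It gives $x_i\ge m_i$ for non-blocking bids, so every equilibrium is protective. The proof of Lemma~\ref{lem:form} then applies unchanged. For existence, no allowed blocking bid improves on the safe bid. Non-blocking deviations are handled as in the proof of Lemma~\ref{lem:exist}, which for these deviations works equally well when low types bid $q_i=a_i$.

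\subsection{No gains from batching}\label{sec:g1}

If $g=1$, all types are high, and the safe bids with $r_i=0$ form an equilibrium with specialization. Indeed, a deviator that wins order $j$ pays at least $a_j$ for it. If it bids $q_i\ge a_i$, it pays at least $a_i$ for order $i$. If it bids $q_i<a_i$, the rival's batch is fair, and the deviator needs a total of at least $M$ to win anything. No deviation therefore yields more than $\theta_i-a_i$.

Conversely, in a protective or tight equilibrium no outcome yields more than $\theta_i-a_i$. Bidding $q_i=x_i=a_i+\varepsilon$ and $r_i=y_i=0$ secures this amount up to $\varepsilon$. Hence each solver wins its own order and pays $a_i$.

\section{Conclusion}

Once traders receive their floors, the three regimes of the fair combinatorial auction follow from a comparison with a single bid. The floors themselves are not automatic. They are attainable in equilibrium exactly under \eqref{eq:C}, and they then hold in every tight equilibrium. We have not characterized the equilibria that miss a floor, which include every equilibrium when \eqref{eq:C} fails.

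\appendix
\section*{Mathematical Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:fpa}]
A first-price auction with independent, atomless, compactly supported private values and uniform tie-breaking has a possibly mixed equilibrium in which nobody bids above value \citep{JS}. We show next that equilibrium bids are atomless under any tie-breaking rule, so the rule is irrelevant.

\emph{Standard properties.} Let $H_i$ and $G_i$ be the distribution functions of values and equilibrium bids. Since $G_j(b)\ge H_j(b)>0$ for $b>0$, the equilibrium payoff $U_i(v)$ is positive for $v>0$, and it is nondecreasing. Bids are thus below values, so nobody loses a tie with positive probability.

Suppose $G_i$ has an atom at $b$. Then $G_j$ has none there, and $b>0$ because payoffs are positive. Bids of $j$ slightly below $b$ have margin at least $U_j(b/2)$, and would do better slightly above $b$. So $G_j$ has no mass in some $(b-\varepsilon,b]$, and $i$ should lower its bid. Hence there are no atoms.

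Nobody bids inside an interval on which the rival's distribution is constant, and bids just above a common gap would do better at its lower end. So $G_1$ and $G_2$ have a common support $[0,\overline b]$. Adding the incentive constraints of two values shows that the higher value bids weakly more. The value bidding $b$ is therefore $\phi_i(b)=H_i^{-1}(G_i(b))$. By continuity, each $b\in(0,\overline b)$ is optimal for $\phi_i(b)$, and $\phi_i(b)>b$. For nearby $b<b'$, optimality gives
\[
\frac{\phi_i(b')-b}{\phi_i(b')-b'}\le\frac{G_j(b')}{G_j(b)}\le\frac{\phi_i(b)-b}{\phi_i(b)-b'},
\]
and hence
\begin{equation}\label{eq:ode}
(\log G_j)'(b)=\frac1{\phi_i(b)-b}\qquad\text{on }(0,\overline b).
\end{equation}

\emph{Uniqueness.} Suppose two equilibria $G$ and $\hat G$ differ, say $G_1>\hat G_1$ on $[c,d)$ with equality at $d$. We first find $b\in[c,d)$ at which also $G_2(b)>\hat G_2(b)$. If $G_1(b)=1$ for some $b\in[c,d)$, this $b$ works, since then $G_2(b)=1>\hat G_2(b)$. Otherwise $\log(G_1/\hat G_1)$ has a negative derivative at some $b\in(c,d)$, and \eqref{eq:ode} gives $\phi_2(b)>\hat\phi_2(b)$, as required.

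Choose $\Delta>0$ so that $G_i(t)>\hat G_i(t+\Delta)$ at $t=b$ for both $i$. Both inequalities are reversed at $t=0$. Let $t\in(0,b)$ be the last point before $b$ at which one of them fails. For some $i$,
\[
G_i(t)=\hat G_i(t+\Delta)<1\qquad\text{and}\qquad G_j(t)\ge\hat G_j(t+\Delta).
\]
Thus $\phi_j(t)-t>\hat\phi_j(t+\Delta)-(t+\Delta)$. By \eqref{eq:ode}, $G_i$ falls below $\hat G_i(\cdot+\Delta)$ just to the right of $t$, contradicting the choice of $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
If \eqref{eq:C} fails, then \eqref{eq:gain} is positive for some $y$ and all high types near $m_i$, so these types deviate. Now assume \eqref{eq:C}, and let the rival follow the stated profile.

A blocking bid pays at least $m_i$ on order $i$, and its batch wins only if $q_j<y_i$. It therefore earns at most \eqref{eq:shade} with $y=y_i$. By \eqref{eq:gain} and \eqref{eq:C}, this is no more than the safe bid earns.

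A non-blocking bid leaves the rival's batch fair, by (F2). It earns something only by outbidding a low rival for the batch. Its payoff is thus at most $F_j(m_j)$ times the payoff of the bid $S_i-M$ in $\mathcal A$ at value $v_i$, where negative bids never win. For a low type, the prescribed bid attains the maximum of this bound. For a high type, the bound is at most $F_j(m_j)v_i$, which is no more than the safe bid earns.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
When both bids are tight, solver $i$'s batch is fair if $y_i>q_j$ and unfair if $y_i<q_j$. If neither batch is fair, each solver wins its own order.

\medskip\noindent
\emph{Step 1: non-blocking bids have total at least $M$.}
The deviations in this step change only the batch, which is irrelevant against a blocking rival. So we consider only non-blocking rivals. For two tight non-blocking bids,
\begin{equation}\label{eq:order}
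\text{if $i$'s batch is fair and $S_j>S_i$, then $j$'s batch is fair and wins.}
\end{equation}
Indeed, $S_j-q_j>S_i-y_i\ge q_i$ and $m_i>q_i$, so $y_j>q_i$.

Suppose one solver makes non-blocking bids with total below $M$ with positive probability. Then so does the other. Otherwise, by tightness and (F2), these bids would always face a fair batch with a larger total, and (F3) would give a profitable deviation. Hence there are $\rho>0$ and $0<\eta\le\min_k(m_k-a_k)$ such that each solver makes a non-blocking bid with total below $M-\eta$ with probability at least $\rho$.

Take a non-blocking equilibrium bid of $i$, and let $W$ be the probability that its batch wins. Replace the batch by $(\max\{q_i,m_i-\eta\},\,m_j)$. The new batch is fair, has total at least $M-\eta$, and yields at least $\theta_i-q_i+\eta$ when it wins. Where the old batch did not win, the old bid earned either zero or, the rival's batch being unfair, $\theta_i-q_i$. There the change loses nothing, and it gains at least $\eta$ if $S_j<M-\eta$. With $\Lambda$ an upper bound on payoffs, optimality requires $\eta(\rho-W)\le\Lambda W$. Thus
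\[
W\ge w:=\frac{\eta\rho}{\eta+\Lambda}>0 .
\]

Let $s_i<M$ be the bottom of the support of $i$'s non-blocking totals. By \eqref{eq:order}, a batch never beats a larger total. Letting $S_i$ decrease to $s_i$, we see that $j$ makes a non-blocking bid with $S_j\le s_i$ with probability at least $w$. Therefore $s_1=s_2=:s$, and both solvers have an atom at $s$. Moreover, since $W\ge w$, solver~2's bids with total $s$ lose with positive probability to a fair batch with total $s$.

Raise the total of such a bid to $s+\varepsilon<M$, keeping it tight. By \eqref{eq:order}, it now wins in those cases and earns at least $M-s-\varepsilon$. Elsewhere it loses at most $\varepsilon$: old wins remain wins because $y_2$ does not fall, and a new win yields more than $v_2\ge\theta_2-q_2$. For small $\varepsilon$ this deviation is profitable, a contradiction.

\medskip\noindent
\emph{Step 2: blocking bids are safe.}
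By Step~1 and tightness, non-blocking bids have $x_i\ge m_i$ and $y_i=m_j$. Blocking bids have $q_i=x_i=m_i$, since otherwise lowering both to $m_i$ would preserve the allocation and reduce the expected payment. Let $z$ be the bottom of the support of $y_i$ among $i$'s blocking bids, and suppose $z<m_j$. We have $z\ge a_j$, because a batch with $y_i<a_j$ never wins and the safe bid does better. We claim that
\begin{equation}\label{eq:z}
\pr\{q_j\le z\}\le F_j(z).
\end{equation}

Consider a non-blocking bid of a type $\theta_j>z$. By (F2), its choice of $q_j\in[a_j,m_j)$ matters only against blocking rivals. Against them it earns $\theta_j-q_j$ if their batch is unfair, and zero otherwise. A choice slightly above $z$ earns a positive amount. So a choice $q_j\le z$ can be optimal only if $q_j=z$ and it disqualifies an atom of batches with $y_i=z$. If such choices had positive probability, solver $i$ would gain by raising $y_i=z$ slightly. Hence $q_j\le z$ only if $\theta_j\le z$, which proves \eqref{eq:z}.

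Write $P(y)=\pr\{q_j<y\}$ and $h(y)=[(g-1)m_i+m_j-y]P(y)$. By \eqref{eq:shade}, a blocking bid offering $y\in[z,m_j]$ earns
\[
\theta_i-m_i+h(y)+(g-1)(\theta_i-m_i)P(y).
\]
(This also holds at $y=z=a_j$, where \eqref{eq:z} shows that the batch never wins.) If $y$ is optimal for some $\theta_i>m_i$ and $y<y'\le m_j$, it follows that $h(y)\ge h(y')$, strictly so if $P(y)<P(y')$.

Take optimal offers $y^n$ of such types, decreasing weakly to $z$. By \eqref{eq:z},
\[
\lim_n P(y^n)\le F_j(z)<F_j(m_j)\le P(m_j).
\]
So $h(y^n)$ is nondecreasing and eventually exceeds $h(m_j)$. Therefore
\[
\bigl[(g-1)m_i+m_j-z\bigr]F_j(z)\ \ge\ \lim_n h(y^n)\ >\ h(m_j)\ \ge\ (g-1)m_iF_j(m_j),
\]
which contradicts \eqref{eq:C}.

\medskip
All equilibrium batches thus meet both floors. By (F2), the individual bids are executed only when both solvers block, and then they meet the floors too.
\end{proof}

\end{document}
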